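\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cl}{\operatorname{cl}}

\title{Short proofs for one-based and related structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chernikov and Starchenko that $1$-semi-equational theories, in particular one-based theories, have the strong Erd\H{o}s-Hajnal property. It consists of one counting inequality, applied to two antichains, and the pigeonhole principle. For a $(k,1)$-semi-equation it gives the constant $\frac{1}{6(k-1)}$, where the previous constant was exponentially small in $k$. We also give short proofs of their results on distal cell decompositions, linear Zarankiewicz and Hrushovski's ``ab initio'' constructions.
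\end{abstract}

\maketitle

\section{Introduction}

Chernikov and Starchenko \cite{CS} showed that relations definable in one-based theories have the strong Erd\H{o}s-Hajnal property. They extended this to the $1$-semi-equational theories of Chernikov and Mennen \cite{CM}, a class which contains the one-based theories and also unstable ones. The main purpose of this note is to prove the general statement directly.

\begin{theorem*}[Theorem \ref{thm: main} and Corollary \ref{cor: sEH}]
Strong Erd\H{o}s-Hajnal, with weights and in its density form, holds for all relations definable in $1$-semi-equational theories. For a single $(k,1)$-semi-equation there is always a homogeneous rectangle whose sides have measure at least $\frac13$ and $\frac{1}{6(k-1)}$.
\end{theorem*}

The other results in the introduction of \cite{CS} all follow from writing the relation as a Boolean combination of equations $f(x)=g(y)$.

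\begin{theorem*}[Theorems \ref{thm: distal} and \ref{thm: Zar}]
In a one-based theory, every definable relation has a distal cell decomposition (which need not be definable) and satisfies linear Zarankiewicz.
\end{theorem*}

\begin{theorem*}[Theorem \ref{thm: ab initio}]
All of these properties hold in Hrushovski's ``ab initio'' structures, collapsed or not.
\end{theorem*}

The proof of the first theorem in \cite[Theorem 3.3]{CS} rests on a deep result of Scott, Seymour and Spirkl \cite{SSS} about bipartite graphs with a forbidden induced forest, together with a blow-up argument and Dilworth's theorem. The case $k=2$ was known from Fu \cite{Fu}. The closest earlier work is the elementary proof of Tong \cite[Theorem 4.2]{Tong}, which generalizes an unpublished argument of Martin-Pizarro and Ziegler for weakly normal relations. Tong's proof is stated for counting measures, proceeds by induction on $k$, and gives the constant $6^{-(k-1)}$.

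The proof below has no induction, uses no structure theory of graphs or posets, and handles weights directly. It is based on inequality \eqref{eq: antichain}, a weighted form of the count in Lomonosov's bound for cross-free families (see \cite{KPT}). It also separates large fibers from small ones and packs the latter greedily. This is the familiar way to find a balanced cut in a tree, and we claim no novelty for it. The point is that, thanks to \eqref{eq: antichain}, a single such step suffices for every $k$. The resulting dependence on $k$ has the right order (Remark \ref{rem: sharp}).

Boolean combinations of equations $f(x)=g(y)$ are well studied, as set-defined graphs \cite{JNOS} and through blocky matrices \cite{HHH}. Linear Zarankiewicz bounds for them are known (see \cite[Theorem 35]{JNOS} and \cite{Tomon}), but we do not use these results. Instead, one random choice replaces the five lemmas leading to \cite[Theorem 4.11]{CS}. That choice is the usual hashing device from communication complexity; compare the fractional blocky covers in \cite{GHR}. The idea of ordering the fibers in Section \ref{sec: distal} is from \cite[Proposition 2.14]{CS}, and the use of the marriage theorem in Section \ref{sec: ab initio} is due to Evans \cite{Evans}.

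The only model theory we quote is the standard description of definable sets in the theories concerned (Facts \ref{fac: HP} and \ref{fac: types}).

\section{Strong Erd\H{o}s-Hajnal in $1$-semi-equational theories}

\subsection{Semi-equations and weakly normal relations}

The \emph{fibers} of a relation $E\subseteq X\times Y$ are the sets $E_b=\{a\in X:(a,b)\in E\}$ for $b\in Y$. All Boolean combinations are finite.

\begin{defn}
Let $k\geq 2$.
\begin{enumerate}
\item $E$ is \emph{$k$-weakly normal} if no point lies in $k$ distinct fibers. It is \emph{weakly normal} if this holds for some $k$.
\item $E$ is a \emph{$(k,1)$-semi-equation} if no point lies in $k$ fibers that are pairwise incomparable under inclusion. It is a \emph{$1$-semi-equation} if this holds for some $k$.
\item A theory is \emph{$1$-semi-equational} if each formula $\varphi(x,y)$, with $x,y$ finite tuples, is equivalent to a Boolean combination of formulas defining $1$-semi-equations.
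\end{enumerate}
\end{defn}

\begin{fact}[\cite{HP}, see \cite{CS}]\label{fac: HP}
In a stable one-based theory, each formula $\varphi(x,y)$ is equivalent to a Boolean combination of weakly normal formulas.
\end{fact}

Weakly normal relations are $1$-semi-equations, so one-based theories are $1$-semi-equational. Parameters in $\varphi$ are harmless: we may add them to $y$ and then restrict $Y$.

\subsection{Strong EH}

Throughout, $\mu$ and $\nu$ denote finitely supported probability measures on $X$ and $Y$. A rectangle $X_0\times Y_0$ is \emph{homogeneous} if it is contained in $E$ or disjoint from $E$.

\begin{defn}
\begin{enumerate}
\item $E$ satisfies \emph{strong EH} if there is $\delta>0$ such that for all $\mu,\nu$ some homogeneous rectangle has both sides of measure $>\delta$.
\item $E$ satisfies \emph{density strong EH} if for each $\alpha>0$ there is $\beta>0$ with the following property. For all $\mu,\nu$, if $E'$ is $E$ or its complement and $\mu\otimes\nu(E')>\alpha$, then $E'$ contains a rectangle with both sides of measure $>\beta$.
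\end{enumerate}
\end{defn}

\begin{theorem}\label{thm: main}
Let $E\subseteq X\times Y$ be a $(k,1)$-semi-equation. For all $\mu,\nu$ there is a homogeneous rectangle $X_0\times Y_0$ with $\mu(X_0)\geq\frac13$ and $\nu(Y_0)>\frac{1}{6(k-1)}$.
\end{theorem}

\begin{proof}
Order the finite family $\mathcal F=\{E_b:b\in\supp\nu\}$ by inclusion. No point lies in $k$ members of an antichain $\mathcal A\subseteq\mathcal F$, so
\begin{equation}\label{eq: antichain}
\sum_{F\in\mathcal A}\mu(F)\leq k-1.
\end{equation}
Call $F\in\mathcal F$ \emph{large} if $\mu(F)>\frac13$, and \emph{small} otherwise.

The minimal large sets $L_1,\ldots,L_p$ form an antichain, so $p<3(k-1)$ by \eqref{eq: antichain}. Every large set contains some $L_i$.

The maximal small sets also form an antichain. Collect them one by one into groups, closing a group as soon as the sum of its measures exceeds $\frac13$. Every group has sum at most $\frac23$, and all but the last have sum more than $\frac13$. So by \eqref{eq: antichain} there are $q\leq 3(k-1)$ groups. Let $Z_j$ be the complement of the union of the $j$th group. Then $\mu(Z_j)\geq\frac13$, and every small set is disjoint from some $Z_j$.

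Thus $\supp\nu$ is covered by the $p+q<6(k-1)$ sets
\[
\{b:L_i\subseteq E_b\}\quad(i\leq p),\qquad \{b:Z_j\cap E_b=\emptyset\}\quad(j\leq q).
\]
Let $Y_0$ be one of largest measure, and let $X_0$ be the corresponding $L_i$ or $Z_j$.
\end{proof}

The passage to Boolean combinations and to the density form is standard (cf.\ \cite[Remark 2.5]{CS} and \cite{CSreg}). We include it for completeness.

\begin{cor}\label{cor: sEH}
Boolean combinations of $1$-semi-equations satisfy strong EH and density strong EH. In particular, so do all relations definable in $1$-semi-equational or one-based theories.
\end{cor}

\begin{proof}
Let $E$ be a Boolean combination of $m\geq1$ relations, which we may take to be $(k,1)$-semi-equations for a common $k$. Apply Theorem \ref{thm: main} to each in turn, each time conditioning $\mu$ and $\nu$ on the sides of the rectangle just found. The intersection of the $m$ rectangles is homogeneous for $E$, and its sides have measure $>\delta:=(6k-6)^{-m}$.

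By conditioning again, any rectangle of positive measure splits into three rectangles, one of which is homogeneous and carries at least a $\delta^2$ fraction of its measure. Starting from $X\times Y$, split all non-homogeneous rectangles of positive measure in this way for $j$ rounds, where $(1-\delta^2)^j\leq\alpha/2$. We get at most $3^j$ rectangles, and the non-homogeneous ones have total measure at most $\alpha/2$. If $\mu\otimes\nu(E')>\alpha$, then one of the rectangles is contained in $E'$ and has measure $>\beta:=\alpha/(2\cdot3^j)$. Both of its sides then have measure $>\beta$.
\end{proof}

\begin{remark}\label{rem: sharp}
The order $1/k$ in Theorem \ref{thm: main} is optimal, even for weakly normal relations. Take $X=[n]^{k-1}$ and $Y=[n]$ with the uniform measures, and let $E(x,y)$ say that $y$ is a coordinate of $x$. A nonempty rectangle $X_0\times Y_0$ inside $E$ has $\nu(Y_0)\leq (k-1)/n$, and one disjoint from $E$ has $\mu(X_0)\leq(1-\nu(Y_0))^{k-1}$. So for large $n$, a homogeneous rectangle with $\mu(X_0)\geq\frac13$ has $\nu(Y_0)\leq(\ln 3)/(k-1)$.
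\end{remark}

\section{Distal cell decompositions in one-based theories}\label{sec: distal}

\subsection{Blocky relations}

\begin{defn}
A relation $E\subseteq X\times Y$ is \emph{blocky} if $E=\{(a,b):f(a)=g(b)\}$ for some maps $f\colon X\to S$ and $g\colon Y\to S$, not necessarily definable.
\end{defn}

\begin{lemma}\label{lem: blocky}
A $k$-weakly normal relation is a union of $k-1$ blocky relations. Hence every relation definable in a one-based theory, or in a structure interpretable in one, is a Boolean combination of blocky relations.
\end{lemma}

\begin{proof}
Put $g(b)=E_b$, and let $f_1(a),\ldots,f_{k-1}(a)$ list the fibers containing $a$, padded with a dummy value. Then $(a,b)\in E$ if and only if $f_i(a)=g(b)$ for some $i$. The second claim follows by Fact \ref{fac: HP}, after choosing representatives in the case of an interpretation.
\end{proof}

\subsection{Distality}

A set $C$ is \emph{crossed} by $E_b$ if it meets both $E_b$ and its complement.

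\begin{defn}[see \cite{CGS}]
$E$ has a \emph{distal cell decomposition} if there is a relation $D\subseteq X\times Y^d$, for some $d$, with the following property. For every finite $B\subseteq Y$ with $|B|\geq2$, each $a\in X$ lies in a set $D_{\bar b}$ with $\bar b\in B^d$ that is crossed by no $E_b$ with $b\in B$.
\end{defn}

The usual convention $|B|\geq 2$ is needed because a smaller $B$ provides at most one cell.

\begin{theorem}\label{thm: distal}
Every Boolean combination of blocky relations has a distal cell decomposition. In particular, this holds for every relation definable in a one-based theory.
\end{theorem}

\begin{proof}
Let the blocky relations be $f_i(x)=g_i(y)$ for $i\in[m]$, and fix a linear order on a set $S$ containing all the values. For $\bar u\in Y^6$ let $J_i(\bar u)\subseteq S$ be
\[
\{g_i(u_1)\},\quad (g_i(u_1),g_i(u_2)),\quad (-\infty,g_i(u_1))\quad\text{or}\quad(g_i(u_1),+\infty),
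\]
according to the four possible truth values of the pair $(u_3=u_4,\ u_5=u_6)$. Let $D(x;\bar u_1,\ldots,\bar u_m)$ say that $f_i(x)\in J_i(\bar u_i)$ for all $i$.

Fix $B$ and $a$. The finite set $g_i(B)$ cuts $S$ into points and open intervals, and the piece containing $f_i(a)$ equals $J_i(\bar u_i)$ for some $\bar u_i\in B^6$. The resulting cell contains $a$. On this cell, the truth value of $f_i(x)=g_i(b)$ is constant for each $i\in[m]$ and $b\in B$, so no $E_b$ with $b\in B$ crosses it.
\end{proof}

\section{Linear Zarankiewicz in one-based theories}

\begin{defn}
$E$ is \emph{combinatorially linear} if for every $t$ there is $c$ such that $|E\cap(A\times B)|\leq c(|A|+|B|)$ whenever $A\subseteq X$ and $B\subseteq Y$ are finite and $E\cap(A\times B)$ is $K_{t,t}$-free. \emph{Linear Zarankiewicz} is the same condition restricted to $|A|=|B|$.
\end{defn}

\begin{theorem}\label{thm: Zar}
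A Boolean combination $E$ of $m$ blocky relations is combinatorially linear, with $c=5^m(t-1)$. In particular, every relation definable in a one-based theory, or in a structure interpretable in one, is combinatorially linear.
\end{theorem}

\begin{proof}
Let the blocky relations be $f_i(x)=g_i(y)$ for $i\in[m]$, and suppose that $E\cap(A\times B)$ is $K_{t,t}$-free. For $I\subseteq[m]$, let $P_I$ be the set of $(a,b)\in A\times B$ such that $f_i(a)=g_i(b)$ exactly for $i\in I$. Then $E\cap(A\times B)$ is a union of some of the sets $P_I$. Fix one of these.

Independently for each $i\notin I$, choose a uniformly random subset $S_i$ of $f_i(A)\cup g_i(B)$, and put
\[
A'=\{a\in A: f_i(a)\in S_i\text{ for all }i\notin I\},\qquad
B'=\{b\in B: g_i(b)\notin S_i\text{ for all }i\notin I\}.
\]
Each pair in $P_I$ lies in $A'\times B'$ with probability $4^{-(m-|I|)}$.

On $A'\times B'$ the conditions $f_i(a)\neq g_i(b)$ for $i\notin I$ hold automatically, so there $P_I$ is given by the single equation $(f_i(a))_{i\in I}=(g_i(b))_{i\in I}$. Thus $P_I\cap(A'\times B')$ is a vertex-disjoint union of complete bipartite graphs. Each of them has a side of size less than $t$, so together they have at most $(t-1)(|A|+|B|)$ edges.

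Taking expectations gives $|P_I|\leq4^{m-|I|}(t-1)(|A|+|B|)$, and $\sum_{I}4^{m-|I|}=5^m$.
\end{proof}

\section{Hrushovski's ``ab initio'' constructions}\label{sec: ab initio}

Fix integers $r\geq2$ and $p,q\geq1$. For a finite $r$-uniform hypergraph $C$ with edge set $R(C)$, put $\delta(C)=p|C|-q|R(C)|$. Let $T$ be the theory of the uncollapsed or of a collapsed generic structure for this predimension \cite{Hr,Wagner}. In a model of $T$, all finite subsets have $\delta\geq0$. The \emph{self-sufficient closure} $\cl(\bar a)$ of a finite tuple is the smallest of the finite sets containing $\bar a$ on which $\delta$ is minimal.

\begin{fact}[\cite{Hr,Wagner}]\label{fac: types}
If $\bar a,\bar a'$ are finite tuples in a model of $T$ and $\bar a\mapsto\bar a'$ extends to an isomorphism $\cl(\bar a)\to\cl(\bar a')$, then $\bar a$ and $\bar a'$ have the same type.
\end{fact}

\begin{theorem}\label{thm: ab initio}
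Every relation definable in a model $M$ of $T$ is a Boolean combination of blocky relations. Hence it satisfies strong EH and density strong EH, has a distal cell decomposition, and is combinatorially linear.
\end{theorem}

\begin{proof}
Since $\delta\geq0$, any $j$ edges cover at least $qj/p$ vertices. Apply Hall's marriage theorem for families of finite sets to $q$ copies of each edge and $p$ copies of each vertex. It lets each edge place $q$ tokens on its own vertices so that no vertex receives more than $p$. Expand $M$ to $M^*$ by unary functions $s_{ij}$, for $i\in[p]$ and $j\in[r]$, such that $s_{i1}(v),\ldots,s_{ir}(v)$ list the edge owning the $i$th token at $v$. If there is no such token, let them all equal $v$. These properties of the functions are first-order, so they hold in a sufficiently saturated elementary extension of $M^*$, where we now work.

Let $H$ be the closure of a finite tuple $\bar a$ under the functions. An edge not contained in $H$ has no token in $H$. So for every finite $C$,
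\[
q\,|R(C)\setminus R(C\cap H)|\leq p\,|C\setminus H|,\qquad\text{that is,}\qquad\delta(C\cap H)\leq\delta(C).
\]
Hence $\cl(\bar a)$ is contained in $H$ and can be computed inside $H$. The edges in $H$ are exactly the $r$-element sets of the form $\{s_{i1}(v),\ldots,s_{ir}(v)\}$ with $v\in H$. Therefore the quantifier-free type of $\bar a$ in the language of the functions determines $\cl(\bar a)$ up to isomorphism over $\bar a$. By Fact \ref{fac: types} it determines the type of $\bar a$ in $T$.

By compactness, each formula $\varphi(x,y)$ of $T$ is equivalent in $M^*$ to a quantifier-free formula in the unary functions. An atomic formula of this kind either has the form $f(x)=g(y)$ or depends on only one of $x,y$, and in both cases it is blocky. Blocky relations are $2$-weakly normal, so Corollary \ref{cor: sEH} applies, as do Theorems \ref{thm: distal} and \ref{thm: Zar}.
\end{proof}

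\section{A question}

Almost linear Zarankiewicz for Boolean combinations of $1$-semi-equations, asked for in \cite[Problem 6.2]{CS}, has been proved by Gou, Mirabi, Mittal, Tran and Yang \cite{Gou} and by Tong \cite{Tong}. The arguments above do not settle the other half of that problem, since the sets $L_i$ and $Z_j$ in Theorem \ref{thm: main} depend on the measures.

\begin{problem}[\cite{CS}]
For $k\geq3$, must a $(k,1)$-semi-equation have a distal cell decomposition?
\end{problem}

\begin{thebibliography}{99}

\bibitem{CGS} A. Chernikov, D. Galvin and S. Starchenko, \emph{Cutting lemma and Zarankiewicz's problem in distal structures}, Selecta Math. 26 (2020).

\bibitem{CM} A. Chernikov and A. Mennen, \emph{Semi-equational theories}, J. Symb. Log. 90 (2025).

\bibitem{CSreg} A. Chernikov and S. Starchenko, \emph{Regularity lemma for distal structures}, J. Eur. Math. Soc. 20 (2018).

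\bibitem{CS} A. Chernikov and S. Starchenko, \emph{Combinatorics in one-based and related structures}, arXiv:2606.08740 (2026).

\bibitem{Evans} D. M. Evans, \emph{Trivial stable structures with non-trivial reducts}, J. London Math. Soc. 72 (2005).

\bibitem{Fu} Y. Fu, \emph{A note on strong Erd\H{o}s-Hajnal for graphs with bounded VC-minimal complexity}, preprint (2023).

\bibitem{GHR} M. G\"o\"os, N. Harms and A. Riazanov, \emph{Equality is far weaker than constant-cost communication}, arXiv:2507.11162 (2025).

\bibitem{Gou} H. Gou, M. Mirabi, M. Mittal, C.-M. Tran and Z. Yang, \emph{Almost-linear Zarankiewicz bounds in $1$-semi-equational theories}, arXiv:2608.25464 (2026).

\bibitem{HHH} L. Hambardzumyan, H. Hatami and P. Hatami, \emph{Dimension-free bounds and structural results in communication complexity}, Israel J. Math. 253 (2023).

\bibitem{Hr} E. Hrushovski, \emph{A new strongly minimal set}, Ann. Pure Appl. Logic 62 (1993).

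\bibitem{HP} E. Hrushovski and A. Pillay, \emph{Weakly normal groups}, in: Logic Colloquium '85, North-Holland, 1987.

\bibitem{JNOS} Y. Jiang, J. Ne\v{s}et\v{r}il, P. Ossona de Mendez and S. Siebertz, \emph{Regular partitions of gentle graphs}, arXiv:2003.11692 (2020).

\bibitem{KPT} A. Kupavskii, J. Pach and I. Tomon, \emph{On the size of $k$-cross-free families}, arXiv:1704.02175 (2017).

\bibitem{SSS} A. Scott, P. Seymour and S. Spirkl, \emph{Pure pairs. IV. Trees in bipartite graphs}, J. Combin. Theory Ser. B 161 (2023).

\bibitem{Tomon} I. Tomon, \emph{Factorization norms and Zarankiewicz problems}, arXiv:2502.18429 (2025).

\bibitem{Tong} M. Tong, \emph{Combinatorics in $1$-semi-equational theories}, arXiv:2609.07475 (2026).

\bibitem{Wagner} F. O. Wagner, \emph{Relational structures and dimensions}, in: Automorphisms of First-Order Structures, Oxford University Press, 1994.

\end{thebibliography}

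\end{document}
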